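# A power saving beyond the exponent 12/7 in the Elekes–Rónyai problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call $f\in\mathbb R[x,y]$ *special* if $f=h(\varphi(x)+\psi(y))$ or $f=h(\varphi(x)\psi(y))$ for real univariate polynomials $h,\varphi,\psi$. For $A,B,C\subset\mathbb R$ of size at most $n$, put
$$M=\#\{(a,b,c)\in A\times B\times C: f(a,b)=c\}.$$

For non-special $f$, Elekes and Rónyai [ER] proved $M=o(n^2)$, and Elekes and Szabó [ES] obtained a power saving. The main theorem of Raz, Sharir and Solymosi [RSS] is $M=O(n^{11/6})$. The best previous bound is $M=O(n^{12/7})$, due to Solymosi and Zahl [SZ]. There are examples with $M=\Omega(n^{3/2})$ [MRWZ]. We show that $12/7$ is not the right exponent.

**Theorem 1.** *For every $d$ there is $\varepsilon=\varepsilon(d)>0$ such that, for every non-special $f\in\mathbb R[x,y]$ of degree at most $d$ and all $A,B,C\subset\mathbb R$ of size at most $n$,*
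$$M=O_d\big(n^{12/7-\varepsilon}\big).$$

For example, take $n$ points on each of two lines that are neither parallel nor orthogonal. Any $n$ prescribed distances are realized by $O(n^{12/7-\varepsilon})$ pairs across the lines, with absolute constants.

The proof uses compactness and gives no numerical value of $\varepsilon$. It does not improve the companion bound $|f(A,B)|=\Omega(n^{3/2})$ of [SZ]. See [Po] for a recent upper bound in that problem.

**Outline.** The starting point is that $a-a'$ divides $f(a,b)-f(a',b)$. If the bound of [SZ] is nearly attained, this forces the differences $a-a'$ to be small essentially only on a common set of places (§4). Then $A$ and $B$ contain large clusters that behave like sets of small points in Diophantine geometry (§5). A determinant argument transfers this property to $C$ (§6). Equidistribution then gives a contradiction (§7).

**Credits.** Lemma 3 refines the proximity method of [SZ]. Testing a near-extremal configuration against the product formula, and separating bounded from unbounded heights, is inspired by the work on distances in [OAI]. The energy pairing follows [BR, FR]. Section 6 is an elementary substitute for Zhang's inequality [Zh]. The limit in §7 is a globally valued field [BDHS], and the rigidity used there is akin to [Pa].

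**Tools.** Besides textbook facts, we use the following.

* [ER] If $|f(A,B)|\le 2n$ for arbitrarily large $n=|A|=|B|$, then $f$ is special.
* [St, Ay] If a nonconstant $f$ is not a nonlinear real polynomial in another real polynomial, then $f-c$ is irreducible over $\mathbb C$ for all but fewer than $\deg f$ values $c$.
* [FPSSZ] A $K_{k,k}$-free semialgebraic bipartite graph of bounded complexity between $X,Y\subset\mathbb R^2$ has $O_k((|X||Y|)^{2/3}+|X|+|Y|)$ edges.
* (Kővári–Sós–Turán, KST.) If a bipartite graph on $V_1\times V_2$ has density $\theta\ge 2N/|V_1|$, then some $N$ vertices of $V_1$ have at least $(\theta/2)^N|V_2|$ common neighbours.

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $d$.

## 2. Reductions and counting

Suppose Theorem 1 fails for $d$. Then there is a sequence of examples with $n\to\infty$ whose sets $G$ of triples satisfy $|G|\ge n^{12/7-o(1)}$. Call sets of this size *large*. We suppress the index of the sequence and pass to subsequences freely.

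Call $f$ *degenerate* if $f_xf_y=0$ or $\partial_x\partial_y\log(f_x/f_y)=0$. A degenerate real polynomial is special. This is clear in the first case. In the second, $f$ is locally a function of some $R(x)+S(y)$, and preimages of arithmetic progressions give $|f(A,B)|\le2n$.

If $f=F_0(F(P(x),Q(y)))$ over $\mathbb R$ with one of $F_0,P,Q$ nonlinear, replace $(f,A,B,C)$ by $(F,P(A),Q(B),F_0^{-1}(C))$, and repeat. This costs only constant factors. Deleting $O(1)$ elements from $A,B,C$ costs $O(n)$ triples. By Lüroth's theorem and [St, Ay], we may therefore assume:

* **(P1)** $f$ is not degenerate.
* **(P2)** The maps $x\mapsto f(x,\cdot)$ and $y\mapsto f(\cdot,y)$ are generically injective over an algebraically closed field.
* **(P3)** $f-c$ is absolutely irreducible for all $c\in C$.

These conditions are constructible over $\mathbb Q$. By Tarski's transfer principle we may assume that all the data are real algebraic numbers.

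Let $p=\deg_xf$ and $q=\deg_yf$. Let $\ell(y)$ and $\tilde\ell(x)$ be the coefficients of $x^p$ and $y^q$. Delete their roots from $B$ and $A$ respectively. Now any two coordinates of a triple leave at most $d$ choices for the third.

Let $W$ be the variety of pairs $(a,a')$ for which $f_x(a,\cdot)f_y(a',\cdot)$ and $f_x(a',\cdot)f_y(a,\cdot)$ are linearly dependent. It contains the diagonal and is proper by (P1). After $O(1)$ deletions, each $a\in A$ has only $O(1)$ partners $a'$ with $(a,a')\in W$. We make the symmetric deletions in $B$.

**Lemma 2.** *Let $X\subset A^2\setminus W$ and $Y\subset C^2$. The number of $(a,a',b)$ with $(a,a')\in X$ and $(f(a,b),f(a',b))\in Y$ is $O((|X||Y|)^{2/3}+|X|+|Y|)$.*

*Proof.* Each $(a,a')\notin W$ defines an irreducible curve $y\mapsto(f(a,y),f(a',y))$. The pairs defining a given curve form a constructible set of bounded complexity. If this set contained an arc outside $W$, then $(\dot a f_x(a,y),\dot a'f_x(a',y))$ and $(f_y(a,y),f_y(a',y))$ would both be tangent to the curve for generic $y$. That would put the arc in $W$. So each curve arises $O(1)$ times. By Bézout's theorem the incidence graph is $K_{k,k}$-free with $k=O(1)$. Each incidence comes from at most $d$ values $b$. Apply [FPSSZ]. ∎

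**Lemma 3.** *Let $G'\subset G\cap(A'\times B'\times C')$ and $A_b=\{a:(a,b,f(a,b))\in G'\}$. Suppose we are given sets $\mathcal N(a)\subset A'$ and, for each $b$, a partition of $\mathbb R$ into at most $r$ intervals $I$, such that*
$$A_b\cap I\subset\mathcal N(a)\quad(a\in A_b\cap I),\qquad \sum_I\Big|\bigcup_{a\in A_b\cap I}\mathcal N(a)\Big|\le U.$$
*Then*
$$|G'|\lesssim (U|A'||B'|^2|C'|^2)^{2/7}+(U|A'||B'|)^{1/2}+|B'|^{1/2}|C'|+r|B'|.$$

*Proof.* Refine the partitions so that $f(\cdot,b)$ is monotone on each interval. Split each $A_b\cap I$ into consecutive blocks of a large constant size. Unless $|G'|\lesssim r|B'|$, there are $\gtrsim|G'|$ full blocks. In each choose $a<a'$ with $(a,a')\notin W$, and put
$$i=|\mathcal N(a)\cap(a,a']|,\qquad j=|C'\cap f((a,a'],b)|.$$
For fixed $b$ we have $\sum i\le U$ and $\sum j\le d|C'|$. So half of the blocks have $1\le i\lesssim U|B'|/|G'|$ and $1\le j\lesssim|B'||C'|/|G'|$.

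The pair $(a,i)$ determines $a'$, and $(f(a,b),j)$ leaves two choices for $f(a',b)$. Apply Lemma 2 with $|X|\lesssim U|A'||B'|/|G'|$ and $|Y|\lesssim|B'||C'|^2/|G'|$, and rearrange. ∎

In particular, for $U\le n$,
$$|G'|\lesssim (U/n)^{2/7}n^{12/7}+n^{3/2}+rn. \tag{1}$$
Also, if two of $A',B',C'$ have size at most $s$, then
$$|G'|\lesssim s^{8/7}n^{4/7}. \tag{2}$$
Indeed, taking $r=1$ and $\mathcal N(a)=A'$ gives (2) with an extra term $ns^{1/2}$. This can be dropped because $|G'|\lesssim s^2$ and $\min(ns^{1/2},s^2)\le s^{8/7}n^{4/7}$.

## 3. Choosing the height scale

Let $h$ be the absolute logarithmic Weil height, and let $h(f)$ be the largest height of a coefficient. We use a standard consequence of elimination theory. If a polynomial system of bounded complexity has finitely many solutions and coefficients of height at most $h_0$, then its solutions have height $O(h_0+1)$.

A *frame* is a triple $\sigma$ of invertible affine maps of $\overline{\mathbb Q}$, acting on $A,B,C$ respectively. It replaces $f$ by $f^\sigma=\sigma_3f(\sigma_1^{-1}x,\sigma_2^{-1}y)$.

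We first arrange that, for each $s\in A\sqcup B$, only finitely many frames fix both $f$ and $s$. The Lie algebra of the stabilizer of $f$ consists of the triples of affine functions with
$$\xi_1(x)f_x+\xi_2(y)f_y=\xi_3(f).$$
A nonzero element with $\xi_1=0$ would give $\partial_y\log(f_x/f_y)=\xi_2'/\xi_2$, contrary to (P1). So nonzero elements have $\xi_1\ne0$, and likewise $\xi_2\neq0$.

If the algebra had dimension two, its element with $\xi_1=1$ would be a commutator, hence a triple of constants $(1,s_2,s_3)$. Its element with $\xi_1=x$ would then have $\xi_2'=1$ and $s_3\xi_3'=s_3$. If $s_3=0$, then $f_x/f_y$ is constant. Otherwise Euler's identity gives $\deg f=1$. Both contradict (P1). So the dimension is at most one, and deleting at most one element from each of $A,B$ suffices.

For nonempty $S\subset A\sqcup B$ define the frame-independent quantity
$$\delta(S)=1+\inf_\sigma\max\big(h(f^\sigma),\ \max_{s\in S}h(\sigma s)\big).$$
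Two frames in which $f$ and one common element have height at most $h_0$ differ by maps of height $O(h_0+1)$. Hence, for a constant $\kappa>1$,
$$\delta(S\cup S')\le\kappa\max(\delta(S),\delta(S'))\qquad\text{if }S\cap S'\neq\emptyset. \tag{3}$$

**Lemma 4.** *After passing to a large subset of $G$ and changing frame, there is $H\ge1$ such that $f$ and all coordinates of triples have height at most $H$, and $\delta(a,b)\gtrsim H$ for all $(a,b,c)\in G$.*

*Proof.* For $0<\theta<1$, let $R(a)$ be the $\lceil\theta|A|\rceil$-th smallest of the numbers $\delta(a,a')$, $a'\in A$. Put $\mathcal N(a)=\{a':\delta(a,a')<R(a)/\kappa\}$. Call a triple *short* if $\delta(a,b)<\kappa^{-3}R(a)$.

Suppose $(a,b)$ and $(a',b)$ are short and $R(a')\le R(a)$. By (3), $\delta(a,a')<\kappa^{-2}R(a)$, and then $R(a)\le\kappa R(a')$. Hence $a\in\mathcal N(a')$ and $a'\in\mathcal N(a)$. Moreover $\mathcal N(a')$ lies in $\{a'':\delta(a,a'')<R(a)\}$, which has at most $\theta n$ elements. So (1) applies to the short triples with $r=1$ and $U=\theta n$. For a suitable $\theta=n^{-o(1)}$, at most half of $G$ is short.

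Each remaining triple has at least $\theta|A|$ elements $a_*\in A$ with $\delta(a_*,a)\lesssim\delta(a,b)$. Fix an $a_*$ that serves a large set of triples, and keep only these. Pass to a frame with $h(f),h(a_*)\le\delta(a_*)$, and put $h^*(z)=1+h(f)+h(z)$. Comparing frames gives
$$\max(h^*(a),h^*(b),h^*(c))\asymp\delta(a,b).$$
Each of these three numbers is at most a constant times the maximum of the other two. So at least two of them are $\asymp\delta(a,b)$.

Let $G_l$ be the set of triples with $2^l\le\delta(a,b)<2^{l+1}$. Let $s_l$ count the elements with $h^*\asymp2^l$, so that $\sum s_l\lesssim n$. By (2),
$$|G|\le\max_l|G_l|^{1/8}\sum_l|G_l|^{7/8}\lesssim\max_l|G_l|^{1/8}\,n^{3/2}.$$
So some $G_l$ is large. Take $H\asymp2^l$. ∎

From now on we work in this frame. Order and intervals still refer to the original real coordinates.

Give the places $v$ of $\overline{\mathbb Q}$ their usual measure **divided by $H$**. Write $\log^-|z|=\log^+|1/z|$. For $z\ne0$ the product formula gives
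$$\int\log^+|z|_v=\int\log^-|z|_v=h(z)/H.$$
Put $\chi(v)=\log^+|2|_v$, and let $\|f\|_v$ be the largest absolute value of a coefficient. We usually omit $v$.

## 4. Shared mass lies on common places

A *weight* is a function $g\ge0$ of the place with $\int g\lesssim1$. It *controls* $u\ge0$ if
$$\int(u-tg)^+\lesssim t^{-1/20}$$
for all integers $t\ge1$. It controls $u$ *up to $T$* if this holds for $t\le T$. A weight controls itself, and a bounded sum of weights controls the corresponding sum of functions.

**Lemma 5.** *Let $E\neq\emptyset$ be the edge set of a multigraph on at most $m$ vertices, in which any $s$ vertices span at most $D|E|(s/m)^{8/7}$ edges. Attach a weight $u_x$ to each vertex $x$. Then one weight $g$ controls $\min(u_x,u_y)$ for at least $\frac12D^{-15}|E|$ edges $xy$. The implied constants do not depend on $D$.*

*Proof.* Let $e(V)$ be the number of edges spanned by $V$, and choose $V$ maximizing $e(V)/|V|^{15/14}$. With $\theta=|V|/m$ we have $\theta^{15/14}|E|\le e(V)\le D\theta^{8/7}|E|$. So $\theta\ge D^{-14}$ and $e(V)\ge D^{-15}|E|$.

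Let $g$ be the mean of $u_x$ over $V$. At each place, at most a fraction $1/s$ of $V$ has $u_x>sg$. By maximality, at most a fraction $s^{-15/14}$ of the edges in $V$ have $u:=\min(u_x,u_y)>sg$. Since $21/20<15/14$, the mean over these edges of $\int(u/g)^{21/20}g$ is $O(1)$. So this integral is $O(1)$ for half of them. Finally, $(u-tg)^+\le t^{-1/20}(u/g)^{21/20}g$. ∎

We apply this first to poles. For a large constant $\kappa_1$ put
$$u_a=\kappa_1(\chi+\log^+\|f\|+\log^+|a|+\log^-|\tilde\ell(a)|),\qquad u_c=\kappa_1\log^+|c|,$$
and define $u_b$ symmetrically to $u_a$. For a triple of $G$, Cauchy's bound on roots gives $\log^+|b|\le u_a+u_c$. Therefore
$$\log^+|b|\le\min(u_b,u_a)+\min(u_b,u_c),$$
and symmetrically for $a$.

By (2), Lemma 5 applies with $D=n^{o(1)}$ to any large set of triples, viewed as edges between two of the coordinate sets. Apply it three times and discard unused elements. Then $G$ is still large, and:

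* **(P4)** One weight controls $\chi$, $\log^+\|f\|$, and $\log^+|z|$ for every $z\in A\cup B\cup C$.

## 5. Clusters

### The energy pairing

For $\rho>0$ let $\Lambda_{v,\rho}(z)=\log\max(|z|_v,\rho)$ at nonarchimedean places, and $\Lambda_{v,\rho}(z)=\frac12\log(|z|_v^2+\rho^2)$ at archimedean ones. Its derivative $\psi_{v,\rho}(z)$ with respect to $\log\rho$ is $1_{|z|<\rho}$ or $\rho^2/(\rho^2+|z|^2)$ respectively. The kernel $\psi_{v,\rho}(z-w)$ is positive semidefinite, since it is the indicator of an equivalence relation or a mixture of Gaussians.

For integrable $g\ge0$ put
$$k_g(z,w)=\int\Lambda_{v,e^{-g(v)}}(z-w).$$
We extend kernels bilinearly to finitely supported measures. For $z\ne w$, the product formula gives
$$k_g(z,z)=-\int g,\qquad k_g(z,w)\ge\int(\log^-|z-w|-g)^+\ge0, \tag{4}$$
$$k_{2tg}(z,w)\le\int(\log^-|z-w|-tg)^++O(4^{-t})\qquad\text{if }g\ge\chi. \tag{5}$$
For a signed measure $\xi$ of total mass zero,
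$$\|\xi\|_g^2:=-k_g(\xi,\xi)=\int\!\!\int_{e^{-g(v)}}^\infty\psi_{v,\rho}(\xi,\xi)\,\frac{d\rho}\rho\ \ge0. \tag{6}$$
If $g'\ge g$, then $k_g-k_{g'}$ is pointwise nonnegative and positive semidefinite.

Fix an integer $T\ge1$, and put $N=T^2$ and $\tau=1/(1000N)$. Two sets $S,S'$ of size at least $N$ are *$L$-linked via $g$* if $\int g\le L$ and
$$k_{tg}(\mu,\mu')\le Lt^{-1/20}\qquad(t=1,\dots,T)$$
whenever $\mu,\mu'$ are uniform probability measures on $N$-subsets of $S,S'$. An *$L$-cluster* is a set that is $L$-linked to itself.

**Lemma 6.** *If $S_1,S_2$ are $L$-linked via $g$, and $S_2,S_3$ are $L$-linked via $g'$, then $S_1,S_3$ are $34L$-linked via $g$.*

*Proof.* Fix $t\le T$ and uniform measures $\mu_i$ on $N$-subsets of $S_i$. Put $\eta=Lt^{-1/20}$, $k=k_{tg}$, $k'=k_{t(g+g')}$ and $\|\cdot\|=\|\cdot\|_{t(g+g')}$.

By (4), both kernels are at least $-2Lt/N\ge-2\eta$ on these measures. So $\|\mu_1-\mu_2\|^2$ and $\|\mu_2-\mu_3\|^2$ are at most $6\eta$, and $\|\mu_1-\mu_3\|^2\le24\eta$. By (6), $k(\mu_1,\mu_1)$ and $k'(\mu_3,\mu_3)$ are at most $4\eta$. Hence $k'(\mu_1,\mu_3)\le16\eta$.

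The semidefinite form $P=k-k'$ satisfies $P(\mu_1,\mu_1)\le6\eta$ and $P(\mu_3-\mu_1,\mu_3-\mu_1)\le24\eta$. By Cauchy–Schwarz, $P(\mu_1,\mu_3)\le18\eta$. ∎

### Large clusters

Divide each of $A,B,C$ into $r=\lceil n^{5/7-\tau}\rceil$ consecutive *cells* of size $O(n^{2/7+\tau})$.

**Proposition 7.** *There is $L_*$, depending only on $d$, such that the first coordinates of any large $G'\subset G$ include an $L_*$-cluster of size $n^{2/7+\tau-o(1)}$ lying in one cell.*

*Proof.* A constant $L_0=L_0(d)$ is specified below. Put $L_1=34L_0$ and $L_2=34^2L_1$. Among the first coordinates of $G'$, choose a maximal disjoint family of $L_1$-clusters, each lying in a cell and having at least $n^{1/5}$ elements. Call them *parts*.

For each $b$, cut $\mathbb R$ into $O(r)$ intervals on which $f(\cdot,b)$ is strictly monotone and the cells of $a$ and $f(a,b)$ are constant. This divides $G'$ into $O(nr)$ *strings*. Choose a base triple $(a,b,c)$ in each string. For every other triple $(a',b,c')$ of the string with $(a,a')\notin W$, draw an edge from $(a,a')$ to $(c,c')$. There are $(1-o(1))|G'|$ edges. Call an edge *good* if $a$ and $a'$ lie in $L_2$-linked parts.

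*Step 1: at least half of the edges are good.* Suppose not. The graph of bad edges has at most $m\asymp n^{9/7+\tau}$ vertices. By Lemma 2, any $s$ of them span $O(s^{4/3})$ edges. So Lemma 5 applies with $D=n^{4\tau/3+o(1)}$, to the weights $\log^-|a-a'|$ and $\log^-|c-c'|$.

The quotient $(c-c')/(a-a')$ is a polynomial in $a,a',b$ and the coefficients of $f$. Hence
$$\log^-|a-a'|\le\log^-|c-c'|+O\big(\chi+\log^+\|f\|+\log^+|a|+\log^+|a'|+\log^+|b|\big).$$
With (P4), it follows that one weight controls $\log^-|a-a'|$ on at least $n^{12/7-21\tau}$ bad edges. Let $X$ be the set of pairs $(a,a')$ on these edges. Lemma 2 gives $|X|\ge n^{-34\tau}m$.

Regard $X$ as a graph on $A$. By (5), the sides of any complete bipartite subgraph of $X$ are $L_0$-linked, provided both have at least $N$ elements. This defines $L_0$, which depends only on $d$. There are two cases.

* Half of the pairs in $X$ have an endpoint in no part. By KST in a suitable cell, some $N$ elements have at least $n^{2/7-35N\tau}>n^{1/5}$ common neighbours lying in no part. These neighbours form an $L_1$-cluster by Lemma 6, contradicting maximality.
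* Otherwise, $X$ has density at least $n^{-35\tau}$ between two parts that are not $L_2$-linked. By KST it contains a $K_{N,N}$ between them. Two applications of Lemma 6 show that they are $L_2$-linked, a contradiction.

*Step 2.* Keep the triples $(a',b,c')$ that give good edges. They form a large set. Let $\mathcal N(a)$ be the union of the parts in the cell of $a$ that are $34L_2$-linked to the part of $a$. By Lemma 6, kept elements of the same string lie in each other's sets $\mathcal N$.

Let $S_0$ be the part containing the base of a string. All sets $\mathcal N$ of that string lie in the union $S^*$ of the parts of its cell that are $34^2L_2$-linked to $S_0$. By (1), some string has $r|S^*|\ge n^{1-o(1)}$.

Let $g$ link this $S_0$ to itself, and let $\mu$ be uniform on an $N$-subset of $S_0$. By Lemma 6, $S_0$ is $L_3$-linked to every part of $S^*$ via the same $g$, where $L_3=34^3L_2$. So for each $t\le T$, fewer than $N$ elements $a$ of each part satisfy $k_{tg}(\mu,a)>L_3t^{-1/20}$. Delete these elements. At least half of $S^*$ remains, and it is $L_3$-linked to the support of $\mu$. By Lemma 6 it is a $34L_3$-cluster. ∎

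**Corollary 8.** *For large $n$ there are $L_*$-clusters $A'\subset A$ and $B'\subset B$, and at least $n^{\tau/4}$ values $c$, each occurring in at least $n^{\tau/4}$ triples of $G$ over $A'\times B'$.*

*Proof.* In each cell of $A$ and of $B$, take a maximal disjoint family of $L_*$-clusters of size at least $n^{2/7+3\tau/4}$. There are $O(n^{\tau/4})$ per cell. By Proposition 7 and its symmetric version, all but $o(|G|)$ triples lie over products of these clusters.

Each level curve of $f$ meets $O(r)$ products of cells, since it meets the separating grid lines in $O(r)$ points. Grouping the triples by $c$ and by the pair of clusters therefore gives $O(n^{12/7-\tau/2})$ groups. So most triples lie in groups of size at least $n^{\tau/4}$.

There are $O(n^{10/7-3\tau/2})$ pairs of clusters, so one pair carries at least $n^{2/7+3\tau/2-o(1)}$ such triples. Each group has $O(n^{2/7+\tau})$ triples, so this pair has enough groups. ∎

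## 6. A determinant argument

**Proposition 9.** *For each $T$ and all large $n$, there are distinct $a_0,\dots,a_T\in A$, distinct $b_0,\dots,b_T\in B$, distinct $c_1,\dots,c_T\in C$, and a weight $g$ with the following properties.*

1. *$\delta(a_0,b_0)\gtrsim H$.*
2. *For $i,j,k\ge1$ we have $f(a_i,b_j)\ne c_k$. If $\ell$ is nonconstant, then $\ell(b_i)^e\neq\ell(b_j)^e$ for $1\le i<j\le T$ and $1\le e\le T$.*
3. *For $t\le T$, the bound $\int(u-t^5g)^+\lesssim t^{-1/20}$ holds for $u=\log^+|a_i|,\ \log^+|b_j|,\ \log^+|c_k|$, and for*
$$u=\log^-|a_i-a_j|,\ \ \log^-|b_i-b_j|\quad(i\ne j),\qquad u=\log^-|f(a_i,b_j)-c_k|\quad(i,j,k\ge1).$$

*The implied constants do not depend on $T$.*

*Proof.* Take $A',B'$ from Corollary 8, and let $g_A$ link $A'$ to itself. For each $t\le T$, the pairs with $k_{tg_A}(a,a')>L_*t^{-1/20}$ contain no $N\times N$ product. By KST they have density $o(1)$ between any two sets whose sizes tend to infinity. The same holds in $B'$.

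Fix $m$ large in terms of $T$. Take $m$ of the level curves from Corollary 8, and choose $m$ of the given points on each at random. With probability $1-o(1)$, the $m^2$ first coordinates are distinct, so are the second coordinates, and none of the exceptional pairs occurs. Call the coordinate sets $A^\circ$ and $B^\circ$.

By (4) and (P4), a single weight $g$ controls, up to $T$, all the functions in (P4) and $\big|\log|z|\big|$ for every nonzero difference $z$ within $A^\circ$ or $B^\circ$. We may assume that it also controls $\log^-|\lambda_0|$, where $\lambda_0$ is the leading coefficient of $\ell$.

Fix one of the $m$ values $c$ and some $t\le T$. Put $F=f-c$ and $J=t^2$. Let $X_0\subset A^\circ$ and $Y_0\subset B^\circ$ be $J$-sets such that $F$ has no zero on $X_0\times Y_0$. We claim that, for a constant $\kappa_2$,
$$\frac1{J^2}\sum_{X_0\times Y_0}\int\big(\log^-|F(a,b)|-\kappa_2t^5g\big)^+\lesssim t^{-1/20}. \tag{7}$$

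Enlarge $X_0,Y_0$ to $X\subset A^\circ$ and $Y\subset B^\circ$, of sizes $J+p$ and $J+q$. Let $\mathcal V$ be the space of polynomials with $\deg_x<J+p$ and $\deg_y<J+q$. Let $\mathcal V_0$ be the subspace with both degrees less than $J$. Let $\mathcal W$ be spanned by the monomials of $\mathcal V$ outside $x^py^{\deg\ell}\mathcal V_0$.

Then $\mathcal V=F\mathcal V_0\oplus\mathcal W$. The corresponding change from the monomial basis is triangular in lexicographic order, with determinant $\lambda_0^{J^2}$. Put $s=\dim\mathcal W=O(J)$.

No nonzero element of $\mathcal W$ is divisible by $F$. By (P3) and Bézout's theorem, each has $O(J)$ zeros on the curve $F=0$. So among the $m$ chosen points of this curve there is an $s$-set $Z$, with coordinates outside $X$ and $Y$, on which the monomials of $\mathcal W$ have evaluation determinant $D_1\neq0$.

We compute the evaluation determinant of $\mathcal V$ on $(X_0\times Y_0)\cup Z$ in two ways. Write $\Delta$ for the Vandermonde determinant. The decomposition above gives
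$$\pm\lambda_0^{-J^2}D_1\,\Delta(X_0)^J\Delta(Y_0)^J\prod_{X_0\times Y_0}F(a,b).$$
Next use the Lagrange basis of $X\times Y$, namely
$$\frac{P(x)Q(y)}{P'(a)Q'(b)(x-a)(y-b)},\qquad P=\prod_{a\in X}(x-a),\quad Q=\prod_{b\in Y}(y-b).$$
With $\partial=(X\times Y)\setminus(X_0\times Y_0)$, this gives
$$\pm\Delta(X)^{J+q}\Delta(Y)^{J+p}\,\frac{\prod_Z P(x)Q(y)}{\prod_\partial P'(a)Q'(b)}\,D_2,\qquad D_2=\det\Big(\frac1{(x-a)(y-b)}\Big)_{(x,y)\in Z,\ (a,b)\in\partial}.$$
Therefore
$$D_1\prod_{X_0\times Y_0}F(a,b)=\pm\lambda_0^{J^2}\,\Pi\,D_2,$$
where, after cancellation, $\Pi$ is a product of $O(J^2)$ controlled differences and their inverses. In particular $D_2\ne0$.

At each place, $\log^+|D_2|$ is at most $\chi\log_2s!+2stg$ plus the sum, over all entries, of $(\log^-|x-a|-tg)^++(\log^-|y-b|-tg)^+$. By the product formula,
$$\int\log^-|D_2|=\int\log^+|D_2|\lesssim J\log2J+Jt+J^2t^{-1/20}\lesssim J^2t^{-1/20}.$$
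The determinant identity also gives
$$\sum\log^-|F|\le\Big(\sum\log^+|F|+\log^+|D_1|+J^2\log^-|\lambda_0|+\log^-|\Pi|\Big)+\log^-|D_2|.$$
The bracket is bounded by a sum of $O(J^2)$ functions controlled by $g$ up to $T$. Hence
$$\int\Big(\sum\log^-|F|-\kappa_2J^2tg\Big)^+\lesssim J^2t^{-1/20}.$$
Since $\sum(u_i-w)^+\le(\sum u_i-w)^+$ for nonnegative $u_i,w$, claim (7) follows.

For each $c$ and $t$, consider the pairs with $F(a,b)\ne0$ whose integral in (7) exceeds the bound in (7). They contain no $J\times J$ product. So their density in $A^\circ\times B^\circ$ tends to $0$ as $m\to\infty$. The same holds for the coincidences excluded in property 2.

Thus any $T$ of the values $c$, together with random $a_1,\dots,a_T\in A^\circ$ and $b_1,\dots,b_T\in B^\circ$, work with positive probability for the weight $\kappa_2g$. For $(a_0,b_0)$ take any of the $m^2$ points whose coordinates are unused. ∎

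## 7. The contradiction

### Passing to a limit

For each $T$, choose one example satisfying Proposition 9, with scale $H_T$ and weight $g_T$. Fix a nonprincipal ultrafilter on the indices $T$. In the ultrapower of $\overline{\mathbb Q}$, the elements $(z_T)$ with $h(z_T)/H_T$ bounded form an algebraically closed field. Let $K$ be a countable algebraically closed subfield containing the coefficients of $f$ and all $a_i,b_j,c_k$. Properties (P1) and (P2) hold over $K$.

We give $K$ a product formula. Enumerate $K^\times=\{z^1,z^2,\dots\}$, choosing nonzero representatives with bounded normalized heights. Choose $\epsilon_i>0$ so that
$$w_T=g_T+\sum_i\epsilon_i\big|\log|z^i_T|\big|$$
has bounded integral. Push the measure $w_T\,dv$ forward under $v\mapsto(g_T,\log|z^1_T|,\dots)/w_T$. The image lies in a fixed compact product of intervals, so we can take the weak limit along the ultrafilter.

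Denote the coordinates on the limit space by $g(v)$ and $\log|z^i|_v$. Integrals of continuous, positively homogeneous functions of finitely many coordinates pass to the limit. So the product formula holds, and
$$\hat h(z):=\int\log^+|z|_v=\lim h(z_T)/H_T.$$
For the same reason, almost every $|\cdot|_v$ is multiplicative and satisfies $|z+z'|\le\max(1,|2|)\max(|z|,|z'|)$.

If $|2|_v\le1$, this is a nonarchimedean absolute value. Otherwise rescale the coordinates so that $|2|_v=2$, and rescale the measure inversely. By the theorems of Artin and Ostrowski, such a $v$ comes from an embedding $K\to\mathbb C$. The measure is finite, so we may replace $g$ by $g+1$. Formulas (4)–(6) remain valid.

Call a family of functions *uniformly integrable* (UI) if $\sup_u\int(|u|-tg)^+\to0$ as $t\to\infty$. The functions in Proposition 9(3), now with unbounded indices, form a UI family.

### Equidistribution

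Below, $a$ ranges over $\{a_i:i\ge1\}$, and $b,b'$ range over $\{b_j:j\ge1\}$. Let $\alpha_m,\beta_m,\gamma_m$ be the uniform probability measures on the $a_i$, $b_i$, $c_i$ with $1\le i\le m$. Put $\phi_b=f(\cdot,b)$. Let $\phi_b^*$ denote pullback with multiplicity, divided by $p$. Consider the pairs of measures
$$(\mu_m,\nu_m)=(\phi_{b*}\alpha_m,\gamma_m),\qquad (f(a,\cdot)_*\beta_m,\gamma_m),\qquad(\phi_b^*\gamma_m,\alpha_m). \tag{8}$$

In each case the supports are disjoint and the largest atoms tend to zero. Also, the functions $\log|z-w|$, with $z,w$ in the respective supports, are UI. For the third pair, let $x_1,\dots,x_p$ be the roots of $\phi_b-c_k$. The functions $\log^+|x_l|$ are UI by Cauchy's bound, and the assertion follows from
$$f(a_i,b)-c_k=\ell(b)\prod_l(a_i-x_l). \tag{9}$$

For $t'\ge t$, (4) and (6) give $\|\mu_m-\nu_m\|_{tg}^2\le2k_{t'g}(\mu_m,\nu_m)+o(1)$ as $m\to\infty$. Letting $t'\to\infty$ and using (5), we obtain $\|\mu_m-\nu_m\|_{tg}\to0$ for every $t$. Pass to a subsequence of $m$ such that, for all the countably many pairs (8),
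$$\psi_{v,\rho}(\mu_m-\nu_m,\mu_m-\nu_m)\to0\qquad\text{for almost every }(v,\rho). \tag{10}$$

We also have
$$|\ell(b)|_v=|\ell(b')|_v\qquad\text{for almost every }v. \tag{11}$$
To see this, let $I_v$ be the kernel $\log|z-w|_v$. By (9),
$$\log|\ell(b)/\ell(b')|_v=I_v(\phi_{b*}\alpha_m-\phi_{b'*}\alpha_m,\gamma_m)-p\,I_v(\phi_b^*\gamma_m-\phi_{b'}^*\gamma_m,\alpha_m).$$
Replace $I_v$ by $tg-\int_{e^{-tg}}^{e^{tg}}\psi_{v,\rho}\,d\rho/\rho$. By UI, the $L^1$ error tends to zero as $t\to\infty$, uniformly in $m$. By Cauchy–Schwarz, each truncated pairing has $L^1$ norm at most $\|\xi_m\|_{tg}(2t\int g)^{1/2}$, where $\xi_m$ is its first argument. This tends to zero, proving (11).

### There are no archimedean places

Suppose the archimedean places have positive measure. By Fatou's lemma, there is one satisfying (10) at which, along a subsequence, the averages of $\log^+|a_i|$, $\log^+|b_i|$, $\log^+|c_i|$ and $\log^-|b_i-b_j|$ ($i\ne j$) are bounded. A further subsequence has weak limits $\alpha,\beta,\gamma$. These are probability measures on $\mathbb C$, and $\beta$ has no atoms.

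Mixtures of Gaussians are strictly positive definite, so (10) gives
$$\phi_{b*}\alpha=\gamma=f(a,\cdot)_*\beta,\qquad\phi_b^*\gamma=\alpha.$$
The $a_i$ are bounded. Otherwise, along a subsequence, $f(a_i,y)\to\infty$ for $\beta$-almost every $y$, contradicting $f(a_i,\cdot)_*\beta=\gamma$. So $\alpha$ and $\gamma$ have compact support.

Near infinity define
$$\Phi(z)=z\exp\int\log(1-c/z)\,d\gamma(c)=z-c_*+O(1/z).$$
Since $\phi_b^*\gamma=\alpha$, the modulus of $\Phi(\phi_b(x))/\ell(b)$ is independent of $b$. These holomorphic functions are all asymptotic to $x^p$, so they coincide. Their polynomial parts $(\phi_b-c_*)/\ell(b)$ are therefore a single polynomial $P$. There are infinitely many $b$, so $f=c_*+P(x)\ell(y)$. This contradicts (P1).

Hence almost every place is nonarchimedean. Then $\hat h(2)=0$, so $H_T\to\infty$ along the ultrafilter. Moreover $K_0=\{z:\hat h(z)=0\}$ is an algebraically closed subfield, and almost every $v$ is trivial on it. In particular, almost every residue field has characteristic zero.

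### Rigidity at nonarchimedean places

**Lemma 10.** *Let $\Bbbk$ be algebraically closed of characteristic zero. Let $P_1,P_2\in\Bbbk[X]$ have the same degree $e\ge1$. Suppose the leading coefficient of $P_2$ is $\lambda$ times that of $P_1$, where $\lambda=1$ or $\lambda$ is not a root of unity. Let $w:\Bbbk\to[0,\infty)$ be summable with $w(0)>0$, and suppose*
$$e_1(x)\,w(P_1(x))=e_2(x)\,w(P_2(x))\qquad(x\in\Bbbk),$$
*where $e_i(x)$ is the local degree of $P_i$ at $x$. Then $P_2=\lambda P_1$.*

*Proof.* Choose $0<\theta\le w(0)$ below all positive values $w(P_i(x))$ at critical points $x$ of either polynomial. The set $S=\{w\ge\theta\}$ is finite, contains $0$, and satisfies $P_1^{-1}S=P_2^{-1}S$.

So $w|_S$ is a positive solution of a finite homogeneous linear system with integer coefficients. Take a solution in positive integers $(n_z)$, and put $Q=\prod_{z\in S}(X-z)^{n_z}$, of degree $\nu$. Then $Q\circ P_2=\lambda^\nu Q\circ P_1$.

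Write $Q=(X-z_0)^\nu+{}$(terms of degree at most $\nu-2$). Then $(P_2-z_0)^\nu-\lambda^\nu(P_1-z_0)^\nu$ has degree less than $(\nu-1)e$. It also equals $P_2-z_0-\lambda(P_1-z_0)$ times a polynomial of degree exactly $(\nu-1)e$. Hence $P_2-z_0=\lambda(P_1-z_0)$.

The map $z\mapsto z_0+\lambda(z-z_0)$ therefore preserves the finite set $S$, which contains $0$. So $\lambda=1$ or $z_0=0$. ∎

Fix a place $v$ that satisfies (10) and is trivial on $K_0$. Write $D(z,\rho)=\{z'\in K:|z'-z|<\rho\}$. By (10), for almost every $\rho$, the two measures in each pair (8) give asymptotically equal mass to every disc of radius $\rho$.

Take any subsequence along which all the numbers $\gamma_m(D(z,\rho))$ converge. By Helly's theorem, every subsequence has such a refinement. Put
$$\gamma(z,R)=\sup_{\rho<R}\lim_m\gamma_m(D(z,\rho)).$$

**Claim.** *If $\gamma(f(a,b),R)>0$, then $|f(a,b)-f(a,b')|<R$ for every $b'$.*

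*Proof.* Put $\phi_1=\phi_b$, $\phi_2=\phi_{b'}$ and $\lambda=\ell(b')/\ell(b)$. By (11), $\lambda\in K_0$. By Proposition 9(2), $\lambda$ is $1$ or is not a root of unity. The same holds for its residue $\bar\lambda$.

For $x\in K$ write $\phi_i(x+X)=\phi_i(x)+\sum_{e\ge1}q_{i,e}X^e$. Let $R_i(x,\rho)=\max_e|q_{i,e}|\rho^e$, and let $e_i(x,\rho)$ be the least maximizing index. By the Newton polygon, $\phi_i-c$ has $e_i$ roots in $D(x,\rho)$ if $c\in D(\phi_i(x),R_i)$, and none otherwise. Using the third pair in (8) and taking left limits in $\rho$, we get
$$e_1\,\gamma(\phi_1(x),R_1)=e_2\,\gamma(\phi_2(x),R_2)\qquad\text{for all }x\in K,\ \rho>0. \tag{12}$$

Now take $x=a$, and define $\rho_0$ by $R_1(a,\rho_0)=R$. Call $\rho$ *matched* if
$$R_1=R_2>|\phi_1(a)-\phi_2(a)|,\qquad e_1=e_2=e,\qquad|q_{2,e}/q_{1,e}-\lambda|<1.$$
All large $\rho$ are matched. As $\rho$ decreases, matching can first fail only where some $e_i$ jumps or where $R_1=|\phi_1(a)-\phi_2(a)|$. There are finitely many such radii, and they lie in $|K^\times|$.

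Let $\rho\ge\rho_0$ be one of them, and suppose all slightly larger radii are matched. Choose $\xi,\omega\in K$ with $|\xi|=\rho$ and $|\omega|=R_1=R_2$. The polynomials
$$\big(\phi_i(a+\xi X)-\phi_1(a)\big)/\omega$$
have integral coefficients. Their reductions $P_i$ have the same positive degree and leading ratio $\bar\lambda$.

On the residue field, the function $w(\bar z)=\gamma(\phi_1(a)+\omega z,|\omega|)$ has sum at most $1$, and $w(0)>0$. Identity (12), at the centres $x$ with $|x-a|\le\rho$, is the hypothesis of Lemma 10. So $P_2=\bar\lambda P_1$, which shows that $\rho$ is matched. By descending induction $\rho_0$ is matched, and the Claim follows. ∎

Suppose $\gamma(z,R)>0$. By the second pair in (8), for every $a$ some $f(a,b)$ lies in $D(z,R)$. By the Claim, *all* the values $f(a,b)$ then lie in this disc.

Let $w$ be any nonzero difference of two such values. It follows that $\gamma(z,|w|)=0$ for every $z$. Since the subsequence was arbitrary, $\gamma_m(D(z,\rho))\to0$ for all $\rho<|w|_v$. This holds for almost every $v$.

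Take $z=f(a_1,b_1)$. The functions $\log^+|w/(z-c_k)|$ are UI, and we have just shown that the averages of their truncations tend to zero almost everywhere. Hence
$$\frac1m\sum_{k\le m}\hat h\big(w/(z-c_k)\big)\to0.$$
So $\hat h(w/w')=0$ for any two such differences $w,w'$. After an affine change of the third coordinate, all $f(a_i,b_j)$ with $i,j\ge1$ lie in $K_0$.

### Descent to $K_0$

By (P2), the map $\pi(x)=(f(x,b_1),\dots,f(x,b_{q+1}))$ is the normalization of its image curve. This curve has infinitely many $K_0$-points, so it is defined over $K_0$. Its normalization over $K_0$ has genus zero and one point at infinity, so it is the affine line. Thus, after an affine change of $x$, the map $\pi$ is defined over $K_0$. Then $a_i\in K_0$ for all $i\ge1$.

Symmetrically, after an affine change of $y$, we have $b_j\in K_0$ for all $j\ge1$. By interpolation, $f\in K_0[x,y]$.

In these coordinates $|a_i-a_j|_v=1$ almost everywhere, for distinct $i,j\ge1$. So the UI functions $\log^-|a_0-a_i|$ have disjoint supports, and their integrals tend to zero. Each integral equals $\hat h(a_0-a_i)=\hat h(a_0)$. Hence $a_0\in K_0$, and likewise $b_0\in K_0$.

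We have found a frame over $K$ in which $f$, $a_0$ and $b_0$ all have height zero. Its representatives show that $\delta(a_0,b_0)\le1+o(H_T)=o(H_T)$ along the ultrafilter. This contradicts Proposition 9(1) and proves Theorem 1. ∎

## References

* [Ay] M. Ayad, Sur les polynômes $f(X,Y)$ tels que $K[f]$ est intégralement fermé dans $K[X,Y]$, *Acta Arith.* 105 (2002).
* [BDHS] I. Ben Yaacov, P. Destic, E. Hrushovski, M. Szachniewicz, Globally valued fields: foundations, arXiv:2409.04570.
* [BR] M. Baker, R. Rumely, Equidistribution of small points, rational dynamics, and potential theory, *Ann. Inst. Fourier* 56 (2006).
* [ER] G. Elekes, L. Rónyai, A combinatorial problem on polynomials and rational functions, *J. Combin. Theory Ser. A* 89 (2000).
* [ES] G. Elekes, E. Szabó, How to find groups?, *Combinatorica* 32 (2012).
* [FPSSZ] J. Fox, J. Pach, A. Sheffer, A. Suk, J. Zahl, A semi-algebraic version of Zarankiewicz's problem, *J. Eur. Math. Soc.* 19 (2017).
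* [FR] C. Favre, J. Rivera-Letelier, Équidistribution quantitative des points de petite hauteur sur la droite projective, *Math. Ann.* 335 (2006).
* [MRWZ] M. Makhul, O. Roche-Newton, A. Warren, F. de Zeeuw, Constructions for the Elekes–Szabó and Elekes–Rónyai problems, *Electron. J. Combin.* 27 (2020).
* [OAI] OpenAI, *A power saving for planar unit distances* and *The weak pinned planar distance theorem*, preprints (2026), github.com/openai/math.
* [Pa] F. Pakovich, On polynomials sharing preimages of compact sets, and related questions, *Geom. Funct. Anal.* 18 (2008).
* [Po] C. Pohoata, Split primes and the Elekes–Rónyai problem, arXiv:2606.13619.
* [RSS] O. E. Raz, M. Sharir, J. Solymosi, Polynomials vanishing on grids: the Elekes–Rónyai problem revisited, *Amer. J. Math.* 138 (2016).
* [St] Y. Stein, The total reducibility order of a polynomial in two variables, *Israel J. Math.* 68 (1989).
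* [SZ] J. Solymosi, J. Zahl, Improved Elekes–Szabó type estimates using proximity, *J. Combin. Theory Ser. A* 201 (2024); arXiv:2211.13294.
* [Zh] S. Zhang, Positive line bundles on arithmetic varieties, *J. Amer. Math. Soc.* 8 (1995).
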